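\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Invariance of plurigenera without a K\"ahler fiber]
{Invariance of plurigenera without a K\"ahler fiber: surgery along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32G05, 32J18, 14E30}
\keywords{Plurigenera, Moishezon manifold, deformation, flipped curve,
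twisted canonical form}

\begin{abstract}
We study the invariance of plurigenera in a smooth family whose central
fiber is only Moishezon, with no assumption on the other fibers.
Suppose that $h^{0,2}=0$ and that the central fiber is bimeromorphic to a
projective variety with rational singularities.
We prove that the nearby fibers are Moishezon, with the same plurigenera,
if the indeterminacy locus is transformed into curves on which the
dualizing sheaf has positive degree.
The projective model may be uniruled or non-Gorenstein, and the surgery
along these curves is arbitrary.
This gives new cases of a question of Koll\'ar on threefolds of general
type, but not a complete answer.
The proof extends canonical forms near the curves while a flat twist is
allowed to vary.
Their ratios define a formal modification with a nef line bundle on its
central fiber, and bigness then passes to the nearby fibers.
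\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper a \emph{smooth family} is a proper holomorphic submersion
$\pi:\cX\to\Delta$ with connected fibers $X_t$ over a disk with
coordinate $t$. We write $P_m(X_t):=h^0(X_t,mK_{X_t})$.

J. Chen--S. Rao--K. Wang~\cite{CRW26a} proved that the plurigenera are
constant in a smooth K\"ahler family with nef canonical bundle.
They also asked what happens when only the central fiber is K\"ahler.
Siu's conjecture has since been proved by
Y. Li--M. P\u{a}un--Z. Wang--X. Zhou~\cite{LPWZ26} for a K\"ahler total
space, and by Z. Hu--K. Liu~\cite{HL26} for K\"ahler fibers.
Plurigenera are bimeromorphic invariants, so it is natural to assume only
that $X_0$ is bimeromorphic to a K\"ahler manifold.
The basic case was raised by J. Koll\'ar.

\begin{problem}[{\cite[comments after Theorem 1]{Ko21}}]\label{problem}
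Let $\pi:\cX\to\Delta$ be a smooth family whose central fiber is a
Moishezon manifold of general type.
Are the plurigenera of $X_t$ constant near $t=0$?
\end{problem}

Koll\'ar~\cite{Ko21} answered this when $X_0$ is projective, and
Rao--I.-H. Tsai~\cite{RT22} did so when all fibers are Moishezon.
M. Levine~\cite{Lv83} extended pluricanonical forms with smooth zero
divisor; see also J. Cao--P\u{a}un~\cite{CP23}.
Degenerations that are bimeromorphic to K\"ahler families and have nef
canonical bundle are treated in~\cite{CRW26b}.
The difficulty in Problem~\ref{problem} is that a small deformation of a
Moishezon manifold need not be Moishezon, or even in Fujiki's class
$\mathscr C$. F. Campana~\cite{Ca91} and
C. LeBrun--Y. S. Poon~\cite{LP92} showed this for twistor spaces, which
are threefolds with $h^{0,2}=0$.

\subsection{A criterion for the nearby fibers to be Moishezon}

Let $\varphi:X_0\dashrightarrow Y$ be a bimeromorphic map to a normal
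projective variety.
Its \emph{flipped locus} $\Sigma\subset Y$ is the total transform of the
indeterminacy locus of $\varphi$. It is covered by rational curves.
Let $C\subset Y$ be an irreducible curve with normalization $\nu$, and
assume that $\omega_Y$ is invertible at a general point of $C$. We put
\[
 \delta(C):=\deg\bigl(\nu^*\omega_Y/\text{torsion}\bigr).
\]
If $Y$ is Gorenstein along $C$, then $\delta(C)=K_Y\cdot C$.

\begin{theorem}[{=Theorem~\ref{thm-main}}]\label{intro-main}
Let $\pi:\cX\to\Delta$ be a smooth family of relative dimension $n\geq3$
with $H^2(X_0,\cO_{X_0})=0$.
Let $\varphi:X_0\dashrightarrow Y$ be a bimeromorphic map to a normal
projective variety with rational singularities, and let $A$ be a nef and
big Cartier divisor on $Y$.
Assume that each connected component $\Sigma'$ of the flipped locus
satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item $A\cdot C=0$ for every curve $C\subset\Sigma'$.
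\item $\Sigma'$ is a curve, and $\omega_Y$ is invertible at its general
points. Every component $C$ of $\Sigma'$ has $\delta(C)\geq0$, with
strict inequality whenever $A\cdot C>0$.
\end{enumerate}
Then, after shrinking $\Delta$, there is a line bundle on $\cX$ whose
volume on every fiber is at least $A^n$.
In particular, all these fibers are Moishezon, and $P_m(X_t)=P_m(X_0)$
for every $m\geq1$.
\end{theorem}

There is no assumption on the Kodaira dimension or on the way $X_0$ is
built from $Y$ over $\Sigma$.
The curves along which $\varphi$ is undefined need not persist in the
family.
For smooth $Y$, the theorem shows that a failure of the kind found
in~\cite{Ca91,LP92} cannot come from surgery along $K$-positive curves.

\begin{corollary}\label{intro-surgery}
Let $Y$ be a projective manifold of dimension at least three with
$H^2(Y,\cO_Y)=0$.
Let $T\subset Y$ be a curve such that $K_Y\cdot C>0$ for each rational
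component $C$ of $T$.
Let $X_0$ be a compact complex manifold with a bimeromorphic map
$Y\dashrightarrow X_0$ that is an open embedding on $Y\setminus T$.
Then, in every smooth family with central fiber $X_0$, the fibers near
$X_0$ are Moishezon and have the plurigenera of $Y$.
\end{corollary}

To prove Theorem~\ref{intro-main}, we do not extend pluricanonical forms
directly.
Near the flipped curves, the dualizing sheaf has a section with Stein zero
locus after twisting by a topologically trivial line bundle.
Its divisor on $X_0$ extends to all orders in $t$, because $\cO$ and $K$
have the same cohomology on the two models.
Letting the line bundle vary so as to make a divisor unobstructed is the
classical idea of semiregularity~\cite{Bl72}.
We extend two such divisors with a common fixed part, and obtain a formal
pencil with compact base locus.
After blowing up these pencils, the transform of $A$ is nef on the whole
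central fiber.
We then propagate bigness from one component.
This last step is a formal, non-K\"ahler counterpart of the one used
in~\cite[Section 5]{CRW26a}.

\subsection{Threefolds of general type}

In dimension three, the flipped locus in a minimal or canonical model has
dimension at most one.
The non-Gorenstein points lower $\delta(C)$.
One can often remove this loss by passing to a partial resolution whose
exceptional divisors all occur on $X_0$.

\begin{theorem}[{=Theorem~\ref{thm-threefold}}]\label{intro-threefold}
Let $\pi:\cX\to\Delta$ be a smooth family of threefolds such that $X_0$ is
of general type and $H^2(X_0,\cO_{X_0})=0$.
Assume one of the following.
\begin{enumerate}[(i)]
\item Every curve $C$ in the flipped locus in the canonical model of
$X_0$ has $\delta(C)>0$.
\item There are a $\mathbb Q$-factorial terminal minimal model $Y_{\min}$
of $X_0$ and a projective birational morphism $\mu:Y\to Y_{\min}$ such that
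$Y$ has Gorenstein canonical singularities and every $\mu$-exceptional
divisor has discrepancy less than one.
No connected component of the flipped locus in $Y$ contains both a
$\mu^*K_{Y_{\min}}$-positive curve and a $K_Y$-negative curve.
\end{enumerate}
Then every fiber of $\pi$ is of general type, and $P_m(X_t)$ is constant
on $\Delta$ for each $m\geq1$.
\end{theorem}

If $Y_{\min}$ has only cyclic quotient singularities, the economic
resolution~\cite[(5.7)]{Re87} is a morphism $\mu$ as in (ii).
See~\cite{Ha05} for Gorenstein partial resolutions of general terminal
points.

These results fall short of a solution of Problem~\ref{problem}, even in
dimension three.
The assumption $H^2(X_0,\cO_{X_0})=0$ and the condition on flipped curves
are both used in the proof.
Remark~\ref{rem-limits} describes what remains.

The paper has the following plan.
Section~\ref{sec-preli} compares cohomology on the two models and collects
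the facts on formal ideals that we need.
Section~\ref{sec-extension} constructs the formal pencils.
Section~\ref{sec-bigness} proves Theorem~\ref{intro-main} and
Corollary~\ref{intro-surgery}.
Section~\ref{sec-threefold} treats threefolds of general type.

\section{Some preliminaries}\label{sec-preli}

Until the end of Section~\ref{sec-bigness}, we keep the assumptions of
Theorem~\ref{intro-main} and put $X:=X_0$.
Fix a projective manifold $\Gamma$ with modifications
\[
 p:\Gamma\to X,\qquad g:\Gamma\to Y,\qquad g=\varphi\circ p .
\]
If $I\subset X$ is the indeterminacy locus of $\varphi$, then
$\Sigma=g(p^{-1}(I))$.
Let $S$ be the union of the connected components of $\Sigma$ that do not
satisfy condition (a).
Thus $S$ is empty or is a curve satisfying condition (b).
Put $B:=p(g^{-1}(S))$.

\subsection{Neighborhoods of the flipped curves}

A \emph{neighborhood of $S$} always means an open set $V\subset Y$, in the
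Euclidean topology, with $V\cap\Sigma=S$. We put
\[
 \Gamma_V:=g^{-1}(V),\qquad X_V:=p(\Gamma_V).
\]

\begin{lemma}\label{lem-saturated}
The set $\Sigma$ is covered by rational curves.
We have $p^{-1}(B)=g^{-1}(S)$ and $p^{-1}(X_V)=\Gamma_V$.
The set $X_V$ is an open neighborhood of $B$, and $\varphi$ restricts to a
proper holomorphic map $X_V\setminus B\to V\setminus S$.
\end{lemma}

\begin{proof}
Since $X$ is smooth, the fibers of $p$ are rationally chain connected.
For $x\notin I$, the set $g(p^{-1}(x))$ is a point.
For $x\in I$, it is a connected subset of $\Sigma$ of positive dimension,
by Zariski's main theorem. This proves the first assertion.

In both cases, $g(p^{-1}(x))$ is either contained in $S$ or disjoint from
$S$, and the same holds with $V$ in place of $S$.
This gives the two equalities.
The remaining assertions follow from the properness of $p$ and $g$.
\end{proof}

Both $X$ and $Y$ have rational singularities.
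With the Grauert--Riemenschneider vanishing theorem, this gives
\begin{equation}\label{eq-rational}
 Rp_*\cO_\Gamma=\cO_X,\quad Rp_*K_\Gamma=K_X,\quad
 Rg_*\cO_\Gamma=\cO_Y,\quad Rg_*K_\Gamma=\omega_Y .
\end{equation}
Moreover, $\cO_Y$ and $\omega_Y$ are Cohen--Macaulay;
see~\cite[Section 5.1]{KM98}.

\begin{definition}
A \emph{twisted canonical divisor} on $V$ is an effective Weil divisor $H$
with an isomorphism $\cO_V(H)\cong\omega_Y|_V\otimes\cE$, where $\cE$ is a
line bundle with $c_1(\cE)=0$ in $H^2(V,\mathbb Z)$.
\end{definition}

Such a bundle $\cE$ is the exponential of a class in
\[
 H^1(V,\cO)=H^1(\Gamma_V,\cO)=H^1(X_V,\cO).
\]
Hence there is a line bundle $\cE_X$ on $X_V$ with $c_1(\cE_X)=0$ and
$p^*\cE_X\cong g^*\cE$.
By~\eqref{eq-rational}, the section defining $H$ corresponds to a section
of $K_\Gamma\otimes g^*\cE$ on $\Gamma_V$, and so to a section of
$K_X\otimes\cE_X$ on $X_V$.
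We call the divisor $D$ of this last section the \emph{transform} of $H$.

\begin{lemma}\label{lem-comparison}
Put $Q_H:=\cO_V(H)/\cO_V$. For every $q$, there is an isomorphism
\[
 H^q(X_V,\cO_D(D))\cong H^q(V,Q_H).
\]
Over $V\setminus S$ we have $\varphi_*\cO_D(D)=Q_H$, compatibly with this
isomorphism for $q=0$.
\end{lemma}

\begin{proof}
Let $Q_\Gamma$ be the cokernel of the section
$\cO_{\Gamma_V}\to K_\Gamma\otimes g^*\cE$.
The long exact sequences of direct images, together
with~\eqref{eq-rational} and the projection formula, give
\[
 Rp_*Q_\Gamma=\cO_D(D),\qquad Rg_*Q_\Gamma=Q_H .
\]
Both assertions follow.
\end{proof}

\subsection{Formal ideals}\label{subsec-formal}

For $k\geq1$, let $X^{(k)}\subset\cX$ be the subspace $t^k=0$.
For a compact polydisk $P$ in a chart of $X$, put
\[
 R_P:=\varprojlim_k\cO_{X^{(k)}}(P)\cong\cO_X(P)[[t]].
\]
The ring $\cO_X(P)$ of germs along $P$ is Noetherian~\cite{Fr67}.
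It is regular of dimension $n$ and has trivial Picard group.
Thus $R_P$ is regular of dimension $n+1$ with trivial Picard group, and so
it is a unique factorization domain.
If $P'\subset P$, then $R_P\to R_{P'}$ is flat.
Indeed, it is flat modulo each $t^k$, and the local criterion of flatness
applies.

A \emph{formal ideal} is given by ideals of the rings $R_P$, for a cover
by the interiors of such polydisks, which agree locally on overlaps.
A \emph{formal divisor} is a locally principal formal ideal whose local
generators are not divisible by $t$.
For a formal divisor $\cH$, we write $\cH_0$ for its restriction to $X$.
For a formal ideal $\fb$, the modules $\fb/t^k\fb$ glue to a coherent
sheaf on $X^{(k)}$.
By flatness, products and colon ideals of formal ideals are well defined.

\begin{lemma}\label{lem-gcd}
Let $\mathcal D$ and $\mathcal D'$ be formal divisors on an open subset of
$X$. There are formal divisors $\cH$ and $\cH'$ whose local equations are
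coprime and which satisfy $\cH-\cH'=\mathcal D-\mathcal D'$.
Wherever $\mathcal D\leq\mathcal D'$ or $\mathcal D'\leq\mathcal D$, the
formal ideal $\cO(-\cH)+\cO(-\cH')$ is the unit ideal.
\end{lemma}

\begin{proof}
Write local equations in $R_P$ as $d=ce$ and $d'=ce'$, with $e,e'$
coprime. Coprimality means that the relations between $e$ and $e'$ are
generated by $(e',-e)$. This is preserved by the flat maps
$R_P\to R_{P'}$.
The factorization is unique up to units, so the divisors of $e$ and $e'$
glue. If one of $d,d'$ divides the other, then $e$ or $e'$ is a unit.
\end{proof}

\section{Extension of twisted canonical divisors}\label{sec-extension}

A \emph{transversal} to a component $C$ of $S$ is a Cartier divisor
$h=\{f=0\}$ in a small neighborhood of a point $y\in C$ at which $S$ is
smooth.
We require $f|_C$ to be a local coordinate at $y$, and $h\cap S=\{y\}$.

\subsection{Twisted canonical divisors with Stein support}

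\begin{lemma}\label{lem-existence}
Let $C$ be a component of $S$ with $\delta(C)\geq1$.
There are a neighborhood $V$ of $S$, an effective Weil divisor $F$ on $V$,
and transversals $h,h'$ to $C$ with the following properties.
\begin{enumerate}[(i)]
\item The supports of $F$, $h$, and $h'$ are closed in $V$, Stein, and
pairwise disjoint. The set $F\cap S$ is finite.
\item Both $F+h$ and $F+h'$ are twisted canonical divisors on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent\textbf{Step 1. The non-Gorenstein points.}
Let $\nu$ be the normalization of $S$.
There are finitely many points $y\in S$ at which $\omega_Y$ is not
invertible.
At each of them, choose a germ $\eta_y\in\omega_{Y,y}$ that generates
$\nu^*\omega_Y/\text{torsion}$ at every point of $\nu^{-1}(y)$.
A general germ has this property.
In a small neighborhood of $y$, the divisor $F_y$ of $\eta_y$ meets $S$
only at $y$.

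On a small neighborhood of $S$, the sheaf
$\mathcal N:=\mathcal Hom(\cO(\sum_yF_y),\omega_Y)$ is invertible.
It is generated by $\eta_y$ near $y$, and it equals $\omega_Y$ near the
other points of $S$.
The map $\nu^*\mathcal N\to\nu^*\omega_Y/\text{torsion}$ is an
isomorphism. Thus $\deg\mathcal N|_{C'}=\delta(C')\geq0$ for each
component $C'$ of $S$.

\smallskip
\noindent\textbf{Step 2. The transversals.}
On each component $C'$, choose $\delta(C')$ transversals at distinct
general points. Let $h$ be one of those on $C$.
Let $F$ be the sum of all the others and of the divisors $F_y$.
Choose one more transversal $h'$ to $C$ at a new general point.
Then
\[
 \cO(F+h)\cong\omega_Y\otimes\cE,\qquad
 \cO(F+h')\cong\omega_Y\otimes\cE',
\]
where $\cE$ and $\cE'$ are line bundles of degree zero on every component
of $S$. Their first Chern classes therefore vanish on $S$, and hence on a
neighborhood $V'$ of $S$.
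We take $V'$ so small that the finitely many local divisors just chosen
are closed in $V'$ and pairwise disjoint.

\smallskip
\noindent\textbf{Step 3. The neighborhood.}
Each of these local divisors meets $S$ in one point.
Choose a Stein neighborhood of this point in $V'$, and remove from $V'$
the part of the divisor lying outside it.
The removed sets are closed in $V'$ and disjoint from $S$.
The remaining open set $V$ has the required properties.
\end{proof}

\subsection{Extension with a common fixed part}

Keep the notation of Lemma~\ref{lem-existence}.
Let $D$ and $D'$ be the transforms of $F+h$ and $F+h'$.
The two defining sections differ by a meromorphic section of
$\cE'\otimes\cE^{-1}$ with divisor $h'-h$. Therefore
\begin{equation}\label{eq-difference}
 p^*D-p^*D'=g^*h-g^*h'\qquad\text{on }\Gamma_V .
\end{equation}
Put
\[
 W:=V\setminus(S\cup h),\qquad W':=V\setminus(S\cup h'),
\]
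and let $U,U'\subset X_V\setminus B$ be their preimages under $\varphi$.
These two sets cover $X_V\setminus B$.
By~\eqref{eq-difference}, we have $D\leq D'$ on $U$ and $D'\leq D$ on
$U'$. The next result preserves both inequalities to all orders.

\begin{proposition}\label{prop-extension}
There are formal divisors $\mathcal D$ and $\mathcal D'$ on $X_V$ with
$\mathcal D_0=D$ and $\mathcal D'_0=D'$ such that
\[
 \mathcal D\leq\mathcal D'\ \text{ on }U,\qquad
 \mathcal D'\leq\mathcal D\ \text{ on }U'.
\]
\end{proposition}

\begin{proof}
We construct, by induction on $k$, compatible effective Cartier divisors
$D^{(k)}$ and $D'^{(k)}$ on $X^{(k)}|_{X_V}$ that satisfy the two
inequalities. We start with $D^{(1)}=D$ and $D'^{(1)}=D'$.

\smallskip
\noindent\textbf{Step 1. Each divisor is unobstructed.}
Local equations of $D^{(k)}$ can be lifted to $X^{(k+1)}$.
The local liftings of the divisor form a torsor under $\cO_D(D)$.
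By Lemma~\ref{lem-comparison}, the obstruction to a global lifting lies in
\[
 H^1(X_V,\cO_D(D))\cong H^1(V,Q_{F+h}).
\]
This group vanishes, since $Q_{F+h}$ is coherent with Stein support.
The same argument applies to $D'$.
Choose liftings $D^{(k+1)}$ and $D'^{(k+1)}$.

The supports of $F$ and $h'$ are disjoint, so
$Q_{F+h'}=Q_F\oplus Q_{h'}$.
In particular, we are free to change $D'^{(k+1)}$ by any element of
\begin{equation}\label{eq-freedom}
 H^0(V,Q_F)\subset H^0(V,Q_{F+h'})\cong H^0(X_V,\cO_{D'}(D')).
\end{equation}

\smallskip
\noindent\textbf{Step 2. The defect of the first inequality.}
Let $d$ and $d'$ be local equations of the two liftings on $U$.
By induction, we can write
\[
 d'=ad+t^kr .
\]
The function $a$ is unique modulo $t^k$, so $r$ is unique modulo $(d,t)$.
These local classes define a section
\[
 \rho\in H^0(U,\cO_D(D')),
\]
which vanishes exactly when $D^{(k+1)}\leq D'^{(k+1)}$ on $U$.

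On $U$ we have $D'-D=\varphi^*h'$.
By Lemma~\ref{lem-comparison} and the projection formula,
\[
 \varphi_*\bigl(\cO_D(D')|_U\bigr)
 =\bigl(Q_{F+h}\otimes\cO(h')\bigr)|_W=Q_F|_W .
\]
The support of $Q_F|_W$ is $F\setminus S$, which lies in $W\cap W'$.
Thus $\rho$ is an element of $H^0(V\setminus S,Q_F)$, and it is determined
by its restriction to $U\cap U'$.

\smallskip
\noindent\textbf{Step 3. Removal of the defect.}
Locally, $Q_F$ is the cokernel of an injection $\cO_Y\to\omega_Y$ between
Cohen--Macaulay sheaves of dimension $n$.
Hence it has depth at least $n-1\geq2$ at each point of its support.
Since $F\cap S$ is finite, $\rho$ extends to a section
$\widetilde\rho\in H^0(V,Q_F)$.

On $U\cap U'$ we have $D=D'$.
There, changing $D'^{(k+1)}$ by a section $\gamma$ of $\cO_{D'}(D')$
replaces $d'$ by $d'+t^k\gamma$, and so replaces $\rho$ by $\rho+\gamma$.
Take $\gamma=-\widetilde\rho$, using~\eqref{eq-freedom}.
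The new defect vanishes on $U\cap U'$, and therefore on $U$.

\smallskip
\noindent\textbf{Step 4. The second inequality.}
On $U\cap U'$, the quotient $d'/d$ is now holomorphic and is a unit modulo
$t$. It is therefore a unit, and $D^{(k+1)}=D'^{(k+1)}$ there.
Apply Step 2 with the roles of the two divisors exchanged.
The defect of the inequality $D'^{(k+1)}\leq D^{(k+1)}$ on $U'$ is
determined by its restriction to $U\cap U'$, so it is zero.
This completes the induction.

On a polydisk, the equations of the divisors $D^{(k)}$ can be chosen
compatibly in $k$, and likewise for $D'^{(k)}$.
Their quotients are unique, hence also compatible.
Passing to the limit proves the proposition.
\end{proof}

\subsection{A formal pencil with compact base locus}

\begin{corollary}\label{cor-pencil}
Let $C$ be a component of $S$ with $\delta(C)\geq1$.
There are a formal ideal $\fa$ on all of $X$, a neighborhood $V$ of $S$,
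a transversal $h$ to $C$, and formal divisors $\cH,\cH'$ on $X_V$ with the
following properties.
\begin{enumerate}[(i)]
\item The ideal $\fa$ equals $\cO(-\cH)+\cO(-\cH')$ on $X_V$, and it is
the unit ideal outside $B$.
\item The divisors $\cH_0$ and $\cH'_0$ have the same class in
$H^2(X_V,\mathbb Z)$.
\item There is an effective divisor $\Xi$ on $\Gamma$, supported on
$g^{-1}(S)$, such that
\[
 \fa\cO_\Gamma=\cO_\Gamma(-\Xi),\qquad
 p^*\cH_0=g^*h+\Xi\ \text{ on }\Gamma_V .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem-gcd} to the divisors of
Proposition~\ref{prop-extension}.
The ideal $\cO(-\cH)+\cO(-\cH')$ is the unit ideal on
$U\cup U'=X_V\setminus B$.
Since $B$ is compact, it extends by the unit ideal to all of $X$.
This gives (i).

We have $\cH_0-\cH'_0=D-D'$, and both $D$ and $D'$ have class $c_1(K_X)$.
This gives (ii).

By~\eqref{eq-difference}, we can define
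\[
 \Xi:=p^*\cH_0-g^*h=p^*\cH'_0-g^*h'.
\]
The divisors $g^*h$ and $g^*h'$ are effective and disjoint.
Hence $\Xi$ is effective and $\fa\cO_\Gamma=\cO_\Gamma(-\Xi)$ on
$\Gamma_V$.
By (i) and Lemma~\ref{lem-saturated}, the support of $\Xi$ lies in
$p^{-1}(B)=g^{-1}(S)$.
\end{proof}

\section{Propagation of bigness}\label{sec-bigness}

Let $C_1,\ldots,C_\ell$ be the components of $S$ for which
$a_i:=A\cdot C_i$ is positive. By assumption, $\delta(C_i)\geq1$.
Corollary~\ref{cor-pencil} gives data
$\fa_i,h_i,\cH_i,\cH'_i,\Xi_i$, which we regard as defined over a common
neighborhood $V$ of $S$. Put
\[
 \fb:=\prod_i\fa_i^{a_i},\qquad
 \Theta:=g^*A+\sum_ia_i\Xi_i .
\]

\subsection{A nef line bundle on the central fiber}

\begin{lemma}\label{lem-line-bundle}
After shrinking $\Delta$, there is a line bundle $M$ on $\cX$ such that
$p^*(M|_X)$ is numerically equivalent to $\Theta$.
For each curve $\gamma\subset B$, we have
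\begin{equation}\label{eq-degree}
 M\cdot\gamma=\sum_ia_i\,\cH_{i,0}\cdot\gamma .
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma_V$, Corollary~\ref{cor-pencil} gives
\begin{equation}\label{eq-theta}
 \Theta=g^*\Bigl(A-\sum_ia_ih_i\Bigr)+p^*\Bigl(\sum_ia_i\cH_{i,0}\Bigr).
\end{equation}
The divisor $A-\sum_ia_ih_i$ has degree zero on every component of $S$.
Thus $\Theta$ has degree zero on each $p$-contracted curve in $g^{-1}(S)$.

By Lemma~\ref{lem-saturated}, any other $p$-contracted curve is disjoint
from $g^{-1}(S)$, and hence from all the $\Xi_i$.
Its image in $Y$ is a point or a curve in $\Sigma\setminus S$, so $\Theta$
has degree zero on it as well.
The negativity lemma~\cite[Lemma 3.39]{KM98} now gives
$\Theta=p^*p_*\Theta$.

Since $H^2(X,\cO_X)=0$, we can shrink $\Delta$ so that
$H^2(\cX,\cO_\cX)=0$.
The exponential sequence and the equality
$H^2(\cX,\mathbb Z)=H^2(X,\mathbb Z)$ then give a line bundle $M$ with
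$c_1(M|_X)=[p_*\Theta]$.
Every curve in $B$ is the image of a curve in $g^{-1}(S)$.
Therefore~\eqref{eq-degree} follows from~\eqref{eq-theta}.
\end{proof}

The central fiber of the blow-up of $\fb$ is the compact complex space
\[
 \beta:Z:=\operatorname{Projan}_X\bigoplus_{m\geq0}\fb^m/t\fb^m
 \longrightarrow X .
\]
It may be reducible and nonreduced.
The map $\beta$ is projective and is an isomorphism over $X\setminus B$.
In particular, $Z$ is Moishezon.
Over a polydisk $P$, it is cut out by the nonzerodivisor $t$ in a blow-up
of $\operatorname{Spec}R_P$. Hence $\dim Z=n$. Put
\[
 L:=\cO_Z(1)\otimes\beta^*(M|_X).
\]

\begin{proposition}\label{prop-nef}
The line bundle $L$ is nef, and $L^n\cdot[Z]\geq A^n$.
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. Curves over $B$.}
On $X_V$, the ideal $\fb$ is generated by monomials in the equations of
the divisors $\cH_i$ and $\cH'_i$.
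Thus $\fb/t\fb$ is a quotient of a direct sum of line bundles.
By Corollary~\ref{cor-pencil}(ii), each of them has class
$-\sum_ia_i[\cH_{i,0}]$.
The pullback of this direct sum surjects onto $\cO_Z(1)$ over $X_V$.

Let $\gamma\subset Z$ be an irreducible curve with
$\beta(\gamma)\subset B$.
One of the summands maps nontrivially to $\cO_Z(1)|_\gamma$, so
\[
 \cO_Z(1)\cdot\gamma\geq-\sum_ia_i\,\cH_{i,0}\cdot\beta_*\gamma .
\]
By~\eqref{eq-degree}, we obtain $L\cdot\gamma\geq0$.

\smallskip
\noindent\textbf{Step 2. The main component.}
Let $Z'\subset Z$ be the closure of $X\setminus B$.
It is the blow-up of the ideal $\fb\cO_X$.
Since $\fb\cO_\Gamma=\cO_\Gamma(-\sum_ia_i\Xi_i)$ is invertible, $p$
factors through a modification $\Gamma\to Z'$.
The pullback of $L$ to $\Gamma$ is numerically equivalent to
\[
 \Theta-\sum_ia_i\Xi_i=g^*A .
\]
Thus $L|_{Z'}$ is nef and $L^n\cdot Z'=A^n$.

Every irreducible curve in $Z$ lies over $B$ or in $Z'$.
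Hence $L$ is nef, and the other components of $Z$ contribute nonnegative
numbers to $L^n\cdot[Z]$.
\end{proof}

\subsection{Sections on the nearby fibers}

We use the asymptotic Riemann--Roch theorem in the following form.
If $L$ is a nef line bundle on a compact Moishezon space $Z$ of dimension
$n$, then
\begin{equation}\label{eq-rr}
 h^0(Z,L^m)=\frac{L^n\cdot[Z]}{n!}m^n+O(m^{n-1}),\qquad
 h^q(Z,L^m)=O(m^{n-1})\quad(q>0).
\end{equation}
See~\cite[Theorem VI.2.15]{Ko96}.
The Moishezon case reduces to the projective one by Chow's lemma and
d\'evissage.
We also use the theorem of Rao--Tsai~\cite[Main Theorem 1.2]{RT22}:
in a smooth family whose fibers are all Moishezon, every plurigenus is
constant.

\begin{theorem}\label{thm-main}
Under the assumptions of Theorem~\ref{intro-main}, and after shrinking
$\Delta$, the line bundle $M$ of Lemma~\ref{lem-line-bundle} satisfies
\[
 h^0(X_t,M^m|_{X_t})\geq\frac{A^n}{n!}m^n-O(m^{n-1})
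 \qquad\text{for every }t\in\Delta .
\]
In particular, all fibers are Moishezon, and $P_m(X_t)=P_m(X_0)$ for every
$m\geq1$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1. Sections on the thickenings.}
Fix $m\gg0$, and put
\[
 \mathcal F_k:=(\fb^m/t^k\fb^m)\otimes M^m,\qquad
 N_m:=h^0(Z,L^m)-h^1(Z,L^m).
\]
Since $\cO_Z(1)$ is $\beta$-ample, we have
$H^q(X,\mathcal F_1)=H^q(Z,L^m)$ for all $q$.
The ideal $\fb^m$ has no $t$-torsion, so there are exact sequences
\[
 0\longrightarrow\mathcal F_1\xrightarrow{\ t^k\ }\mathcal F_{k+1}
 \longrightarrow\mathcal F_k\longrightarrow0 .
\]
They give $h^0(\mathcal F_{k+1})\geq h^0(\mathcal F_k)+N_m$.
Consequently,
\[
 h^0(\mathcal F_k)\geq kN_m\qquad\text{for each }k\geq1 .
\]

\smallskip
\noindent\textbf{Step 2. Comparison with $M^m$.}
Multiplication by $t^k$ identifies the kernel of
$\mathcal F_k\to M^m|_{X^{(k)}}$ with
\[
 \bigl((\fb^m:t^k)/\fb^m\bigr)\otimes M^m .
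\]
The rings $R_P$ are Noetherian and $X$ is compact.
Hence the ideals $(\fb^m:t^k)$ are independent of $k$ for $k\gg0$, and the
kernel is then a fixed coherent sheaf.
It follows that there is a constant $c_m$, independent of $k$, with
\[
 h^0(X^{(k)},M^m)\geq kN_m-c_m .
\]

\smallskip
\noindent\textbf{Step 3. The rank of the direct image.}
By Grauert's theorem, $R\pi_*M^m$ is represented near $0$ by a finite
complex of free modules that is compatible with base change. Thus
\[
 h^0(X^{(k)},M^m)=k\operatorname{rank}\pi_*M^m+O(1)
 \qquad\text{as }k\to\infty .
\]
Step 2 gives $\operatorname{rank}\pi_*M^m\geq N_m$.
By upper semicontinuity, $h^0(X_t,M^m|_{X_t})\geq N_m$ for every
$t\in\Delta$.
Proposition~\ref{prop-nef} and~\eqref{eq-rr} now give the asserted
estimate.

Since $A^n>0$, the line bundle $M$ is big on every fiber.
All fibers are therefore Moishezon, and the theorem of Rao--Tsai applies.
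\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro-surgery}]
Let $\varphi:X_0\dashrightarrow Y$ be the inverse map.
Its flipped locus is contained in $T$.
By Lemma~\ref{lem-saturated}, it is a union of rational components of $T$,
so $\delta(C)=K_Y\cdot C>0$ for each of its components.
Moreover, $H^2(X_0,\cO_{X_0})=H^2(Y,\cO_Y)=0$.
Apply Theorem~\ref{thm-main} with $A$ ample.
\end{proof}

\section{Threefolds of general type}\label{sec-threefold}

\begin{lemma}\label{lem-small-discrepancy}
Let $X$ be a smooth Moishezon threefold, and let $Y_1$ be a projective
birational model with canonical singularities and $K_{Y_1}$ nef.
Let $Y\to Y_1$ be a projective birational morphism from a normal variety.
Assume that all its exceptional divisors have discrepancy less than one.
Then the flipped locus of $X\dashrightarrow Y$ has dimension at most one.
\end{lemma}

\begin{proof}
Let $p:\Gamma\to X$ and $g:\Gamma\to Y$ be a common resolution, and let
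$g_1:\Gamma\to Y_1$ be the induced map.
The divisor $p^*K_X-g_1^*K_{Y_1}$ is anti-nef over $X$.
Its pushforward to $X$ is effective, since $Y_1$ is canonical.
By the negativity lemma, it is effective.
Hence the discrepancies satisfy
\[
 a(E,X)\leq a(E,Y_1)
\]
for every prime divisor $E$ on $\Gamma$.

If $E$ is $p$-exceptional, then $a(E,X)\geq1$ because $X$ is smooth.
Thus $a(E,Y_1)\geq1$, and $E$ is $g$-exceptional.
The preimage of the indeterminacy locus lies in the exceptional locus of
$p$, which is a union of such divisors.
Its image in $Y$ therefore has dimension at most one.
\end{proof}

\begin{theorem}\label{thm-threefold}
Under the assumptions of Theorem~\ref{intro-threefold}, every fiber of
$\pi$ is of general type, and $P_m(X_t)$ is constant on $\Delta$ for each
$m\geq1$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1. The canonical model.}
In case (i), let $Y$ be the canonical model, and let $A$ be an ample
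Cartier multiple of $K_Y$.
The singularities of $Y$ are rational, and $\omega_Y$ is invertible
outside a finite set.
By Lemma~\ref{lem-small-discrepancy} with $Y_1=Y$, the flipped locus has
dimension at most one. Thus Theorem~\ref{thm-main} applies.

\smallskip
\noindent\textbf{Step 2. The Gorenstein partial resolution.}
In case (ii), let $A$ be a Cartier multiple of $\mu^*K_{Y_{\min}}$.
It is nef and big.
By Lemma~\ref{lem-small-discrepancy}, the flipped locus in $Y$ has
dimension at most one. Write
\[
 K_Y=\mu^*K_{Y_{\min}}+E,
\]
where $E$ is effective and $\mu$-exceptional.
The variety $Y_{\min}$ is smooth in codimension two.
A divisor of discrepancy less than one therefore lies over a point, and
so $\mu(E)$ is finite.

If $A\cdot C>0$, then $C$ is not contained in the support of $E$. Hence
\[
 \delta(C)=K_Y\cdot C\geq\mu^*K_{Y_{\min}}\cdot C>0 .
\]
A connected component of the flipped locus that contains such a curve has
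no $K_Y$-negative curve, by assumption.
It therefore satisfies condition (b) of Theorem~\ref{intro-main}.
The other connected components satisfy condition (a).
Thus Theorem~\ref{thm-main} applies again.

\smallskip
\noindent\textbf{Step 3. The whole disk.}
In both cases, all plurigenera are constant near $0$.
Hence the generic value of $P_m(X_t)$ on $\Delta$ is $P_m(X_0)$.
By upper semicontinuity, $P_m(X_t)\geq P_m(X_0)$ for all $t$ and $m$.
Every fiber is therefore of general type, and in particular Moishezon.
The theorem of Rao--Tsai now applies on all of $\Delta$.
\end{proof}

\begin{remark}\label{rem-limits}
The proof leaves three cases of Problem~\ref{problem} open.
\begin{enumerate}[(i)]
\item The vanishing of $H^2(X_0,\cO_{X_0})$ is used only to extend the
class of $p_*\Theta$ in Lemma~\ref{lem-line-bundle}.
We do not know that this class extends in general.
\item In Theorem~\ref{intro-threefold}(ii), any $K_Y$-negative curve is
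$\mu$-exceptional.
If such a curve is flipped, every twisted canonical divisor contains it.
The support is then not Stein, and Step 1 of the proof of
Proposition~\ref{prop-extension} fails.
\item In dimension at least four, the flipped locus in a minimal model can
have dimension at least two.
An effective divisor of positive degree on it meets it in a compact curve,
so the same step fails.
\end{enumerate}
\end{remark}

\end{document}
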